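\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Mod}{\ \mathrm{mod}\ }

\title{Iwasawa invariants of modular forms of large slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

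\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f$ a newform of weight $k\geq p+2$ and level prime to $p$. When $a_p=0$, Gajek-Leonard expressed the Iwasawa invariants of the Mazur--Tate elements $\theta_n(f)$, $n\gg0$, through those of Pollack's signed $p$-adic $L$-functions. We extend these functions and this formula to slopes $\ord_p(a_p)>\lfloor\frac{k-1}{p+1}\rfloor$. The formula holds for at least one parity of $n$, and for both if the signed $\mu$-invariants agree. The only exception is an explicit infinite set of weights, where it holds from slope $\lceil\frac{k}{p+1}\rceil$ on and a different formula holds between the two bounds. In most weights we also find exactly the layers $n\geq 2$ at which the formula is valid.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $f=\sum a_nq^n$ be a cuspidal newform of weight $k$ and level prime to $p$. We embed $\overline\Q$ in $\overline\Q_p$ and write $K=\Q_p(a_n:n\geq1)$, with ring of integers $\Oo$. Fix a power $\psi$ of the Teichm\"uller character $\omega$; the main case is $\psi=1$. The $\psi$-parts of the twisted $L$-values of $f$ along the cyclotomic tower are interpolated by the \emph{Mazur--Tate elements} $\theta_n\in\Oo[T]/((1+T)^{p^n}-1)$.

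Put $\phi_n=p^n-p^{n-1}$. Let $q_n=\frac{p^n-1}{p+1}$ for even $n$ and $q_n=\frac{p^n-p}{p+1}$ for odd $n$. We say that even integers have \emph{sign} $-$ and odd integers have \emph{sign} $+$. When $a_p=0$, Gajek-Leonard \cite[Theorem B]{GL} proved that for $n\gg0$ of sign $*$,
\begin{equation}\label{formula}
\mu(\theta_n)=\mu^*+\iota^*,\qquad \lambda(\theta_n)=\lambda^*+(k-1)q_n-\iota^*\phi_n .
\end{equation}
Here $\mu^\pm,\lambda^\pm$ are the invariants of Pollack's signed $p$-adic $L$-functions \cite{Pol} and $\iota^\pm$ are explicit integers.

For non-ordinary forms with $a_p\neq0$, formula \eqref{formula} is known in weight two \cite{Kur,PR,PW,Spr}. Gajek-Leonard and Lei proved it for $k\leq p$ \cite{GLL1} and then for $k\leq p+1$ \cite{GLL2}, assuming $\mu^+=\mu^-$. In higher weight, \cite{PW} and \cite{GLL1} treat certain forms of medium weight or small slope through congruences with forms of low weight, and they find other patterns. At the opposite end, \cite[\S1.2]{GL} suggests that \eqref{formula} persists for large slope, and points to the bound $\ord_p(a_p)>\lfloor\frac{k-2}{p-1}\rfloor$ of Berger, Li and Zhu \cite{BLZ}.

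We confirm this in a larger range, governed by the number $\frac{k-1}{p+1}$ from Gouv\^ea's experiments on slopes \cite{Gou}. Write
\[
k-1=s(p+1)+t\quad(0\leq t\leq p),\qquad s-1=s_0(p-1)+c\quad(0\leq c\leq p-2).
\]
In view of \cite{GLL2}, \emph{we assume throughout that $k\geq p+2$ and that}
\[
\delta:=\ord_p(a_p)-s>0 .
\]

\begin{lthm}[\S\ref{s:signed}]\label{A}
There are series $L^+\in\Oo[[T]]\otimes K$ and $L^-\in T^{-s(p-1)}\Oo[[T]]\otimes K$, not both zero, such that for each root $\alpha$ of the Hecke polynomial at $p$,
\[
L_p(f,\alpha,\psi)=\log^+_\alpha L^++\log^-_\alpha L^- .
\]
The functions $\log_\alpha^\pm$ depend only on $k$, $\alpha$ and the Hecke polynomial, and they are analytic on the open unit disc apart from a possible pole at $0$. If $a_p=0$, this is Pollack's decomposition.
\end{lthm}

Put $\iota=\lfloor\frac{p(k-2)-1}{p^2-1}\rfloor$, $\nu^-=s$ and $\nu^+=ps$. Let $M^\pm$ be the part of $L^\pm$ of degree $<\nu^\pm$. If $k\equiv p+2\Mod(p^2-1)$ and $\mu(M^\pm)<\mu(L^\pm)+1$, set
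\[
(\mu^\pm,\lambda^\pm,\iota^\pm)=(\mu(M^\pm),\lambda(M^\pm),\iota-1).
\]
In every other case set $(\mu^\pm,\lambda^\pm,\iota^\pm)=(\mu(L^\pm),\lambda(L^\pm),\iota)$. Let
\[
m^\pm=\mu^\pm+\iota^\pm,\qquad m=\min(m^+,m^-).
\]
We call the weight $k$ \emph{special} if $c+t\geq p$ and $p\nmid\binom{k-2}{s}$.

\begin{lthm}[Theorem \ref{main}]\label{B}
Formula \eqref{formula} holds for all $n\gg0$ of sign $*$, provided that
\begin{equation}\label{H}
m^*-m<\delta,\quad\text{and}\quad m^*-m\leq\delta-1\ \text{ if $k$ is special.}
\end{equation}
\end{lthm}

If $a_p=0$ then \eqref{H} holds for both signs, and we recover \cite[Theorem B]{GL} (see Remark \ref{rem}). Suppose next that $k$ is not special, or that $\ord_p(a_p)\geq s+1=\lceil\frac k{p+1}\rceil$; the latter is automatic for integral slopes. Then \eqref{formula} holds unconditionally for one parity of $n$, and for both if $m^+=m^-$. For $\psi=1$, this equality follows from $\mu(L^+)=\mu(L^-)$, by Corollary \ref{conj}.

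The next theorem shows that \eqref{H} is sharp in many weights.

\begin{lthm}[Theorem \ref{main}]\label{C}
Suppose that $a_p\neq0$, $s\geq2$, $t\geq1$ and $p\nmid\binom{k-2}s$. If $m^{-*}=m$ and \eqref{H} fails, then for all $n\gg0$ of sign $*$,
\[
\mu(\theta_n)=\mu^{-*}+\ord_p(a_p)+s_0,\qquad \lambda(\theta_n)=\lambda^{-*}+(k-1)q_{n-1}-s_0\phi_n .
\]
The limit of $\lambda(\theta_n)/p^n$ along these $n$ differs from the one given by \eqref{formula}.
\end{lthm}

Every special weight has $s\geq2$ and $t\geq1$. So in a special weight, no form with $s<\ord_p(a_p)<s+1$ satisfies \eqref{formula} for both parities, whatever constants $\lambda^\pm$ are used. By Lucas' theorem, the weights $(p+1)(p^a+1)$ with $a\geq1$ are special.

Even for $a_p=0$, the range of $n$ in \eqref{formula} was left open in large weight \cite[Remark 1.2]{GL}. A necessary condition is that the predicted $\lambda$-invariant be less than $p^n$. It turns out to be sufficient.

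\begin{lthm}[\S\ref{s:every}]\label{D}
Suppose that $k\not\equiv p+2\Mod(p^2-1)$, that $\psi\neq\omega^s$ if $t=0$, and that $\delta>1$ if $k$ is special. Let $n\geq2$ have sign $*$. Then $\mu(\theta_n)\geq m$, with equality if and only if
\[
m^*=m\quad\text{and}\quad\lambda^*+(k-1)q_n-\iota\phi_n<p^n .
\]
In that case \eqref{formula} holds at $n$.
\end{lthm}

In \S\ref{s:cor} we deduce lower bounds for $\lambda^\pm$ and valuations of $L$-values. We also prove the conjecture of \cite[\S6.3.1]{GL} when $\mu(L^+)=\mu(L^-)$.

\begin{example}
For $p=3$, Pollack and Weston \cite[\S7]{PW} exhibit a form of weight $18$, level $17$ and slope $5$ with $\mu(\theta_n)=4$ and $\lambda(\theta_n)=3^n-3^{n-2}+q_{n-2}$ for $n\geq2$. This form lies outside the range of \cite{BLZ}. Here $s=4$, $\delta=1$, $\iota=5$ and the weight is not special, so our theorems apply. They give $\lambda(L^-)=4$ and $\lambda(L^+)=12$, the values proposed in \cite[\S1.2]{GL}.
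\end{example}

\begin{remark}\label{rem}
(1) The hypothesis $\delta>0$ cannot be weakened to $\delta\geq0$; see Example \ref{delta}. Also, in weight $p^2+1$ we have $s=p-1$, and \cite[Theorem 2]{PW} gives, under its hypotheses, a different pattern for slopes $<s$.

(2) If $K/\Q_p$ is unramified, then $\mu(M^\pm)<\mu(L^\pm)+1$ means that $\lambda(L^\pm)<\nu^\pm$, in which case $M^\pm$ and $L^\pm$ have the same invariants. Our constants are then those of \cite{GL}. If $K$ is ramified and $k\equiv p+2\Mod(p^2-1)$, the series $M^\pm$ is needed: \cite[\S5.1]{GL} takes the distinguished polynomial of $L^\pm$ to be a power of $T$ modulo $p$, which in general holds only modulo a uniformizer.
\end{remark}

\subsection{Sketch of proof of Theorem \ref{B}}
We lift the $\theta_n$ to analytic functions that satisfy the Hecke recurrence exactly. We divide the $n$th lift by the tail of a half-logarithm and by $T^{sp^n}$. On the circle through the points $\zeta_{p^n}-1$, the recurrence then differs from the one for $a_p=0$ by a multiple of $b=a_p/p^s$. We construct two solutions as power series in $b$, and $L^\pm$ are the coordinates of the lifts in this basis. At $\zeta_{p^n}-1$, the two terms that compete are
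\[
T^{(k-1)q_n}L^*\qquad\text{and}\qquad\tbinom{k-2}{s}a_p\,T^{(k-1)q_{n-1}}L^{-*}.
\]
The first gives Theorem \ref{B} and the second gives Theorem \ref{C}.

Several ideas are borrowed. Deforming from $a_p=0$ by a quotient of half-logarithms comes from \cite{BLZ} and from Bergdall and Levin \cite{BL}, who determine residual representations for slopes $>\lfloor\frac{k-1}p\rfloor$. Moving the non-integral part of a Laurent series to a smaller circle is modelled on their row reduction and on Kedlaya's descent arguments \cite{Ked}. Comparing two terms at a primitive character goes back to \cite{Kur,PR,Spr}. The operator $\Psi_0$ of \S\ref{s:every} and its effect on poles are familiar from the theory of $(\varphi,\Gamma)$-modules.

\subsection{Outlook}
We do not treat $p=2$, and we do not compare $L^\pm$ with the functions of \cite{LLZ}. If $m^*-m$ is large and Theorem \ref{C} does not apply, we obtain no formula for the sign $*$. For an individual weight with $p\mid\binom{k-2}s$, formula \eqref{formula} may persist below slope $s$. We give no numerical instance of Theorem \ref{C}.

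\subsection{Notation}
Let $\varpi$ be a uniformizer of $\Oo$ and $\F$ its residue field. We write $p^x$ for an element of $K$ of valuation $x$. Put $h=k-1$, $b=a_p/p^s$ and $\kappa=\binom{h-1}s$, and let $\e$ be the value of the nebentype at $p$. Let $\Lambda=\Oo[[T]]$, $\Lambda_K=\Lambda\otimes K$, $\omega_n=(1+T)^{p^n}-1$ and $\Phi_n=\omega_n/\omega_{n-1}$. Fix a topological generator $\gamma$ of $1+p\Z_p$, and put $\log_\gamma=\log_p/\log_p(\gamma)$ and $\Tw g(T)=g(\gamma(1+T)-1)$. The letter $C$ denotes constants independent of $n$.

\section{Preliminaries}

\subsection{Iwasawa invariants}
For $g=\sum g_jT^j\in\Lambda_K[1/T]$, let $\mu(g)=\min\ord_pg_j$ and let $\lambda(g)$ be the least $j$ attaining this minimum. Both are $\infty$ if $g=0$. Put $\Lambda_n=\Lambda/(\omega_n)$ and $R_n=\Lambda/(\Phi_n)$. The invariants of an element of $\Lambda_n[1/p]$ or $R_n[1/p]$ are those of its representative of least degree.

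We have $R_n/\varpi=\F[T]/(T^{\phi_n})$. Hence multiplication by a unit of $R_n$ preserves invariants, and a series $g\in\Lambda_K$ with $\lambda(g)<\phi_n$ has the same invariants as its image in $R_n[1/p]$. We order pairs $(\mu,\lambda)$ lexicographically. If one term of a sum has smaller invariants than all the others, then the sum has the invariants of that term.

Write $\doteq$ for equality in $R_n[1/p]$ up to a unit of $R_n$. Since $R_n=\Oo\otimes\Z_p[\zeta_{p^n}]$,
\begin{equation}\label{doteq}
p\doteq T^{\phi_n},\qquad\omega_{n-1}\doteq T^{p^{n-1}}.
\end{equation}

\subsection{Laurent series}
For a positive integer $\rho$, let $S(\rho)$ be the set of series $\sum_{j\in\Z}g_jT^j$ over $K$ for which
\[
\lfloor\ord_pg_j\rfloor+j/\rho
\]
is always nonnegative and tends to infinity with $|j|$. This is a $p$-adically complete $\Lambda$-algebra with $pS(\rho)=T^\rho S(\rho)$. Its elements have integral coefficients in degrees $<\rho$. A \emph{power} series in $S(\rho)$ lies in $S(\rho')$ for all $\rho'\leq\rho$. We write $[g]_{<d}$ and $[g]_{\geq d}$ for the truncations of $g$; they preserve each ideal $T^\ell S(\rho)$.

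For $n\geq1$ put $S_n=S(\phi_n)$, and let $S_n^\circ$ be the subring of series with coefficients in $\Oo$. Put $S_0^\circ=\Lambda$. Then $S_n^\circ\subseteq S(\rho)$ for all $\rho\geq\phi_n$. For $n\geq2$,
\begin{equation}\label{Bn}
S_{n-1}^\circ\subseteq\cB_n:=\Lambda+pT^{-\phi_{n-1}}\Lambda+pS_n ,
\end{equation}
and $\cB_n$ is a subring of $S_n$. Both assertions follow from $(pT^{-\phi_{n-1}})^2\in pS_n$, which holds because $p\geq3$.

Write $\Phi_n=T^{\phi_n}+pU_n$, so that $U_n\in\Lambda^\times$. Put $y_n=T^{\phi_n}/(pU_n)\in S_n^\times$. Then $\Phi_n=pU_n(1+y_n)$. By \eqref{doteq}, the map $\Lambda\to R_n$ extends to a ring homomorphism $S_n\to R_n$, which sends $y_n$ to $-1$.

\subsection{Mazur--Tate elements and $p$-adic $L$-functions}
Consider the symbol $2\pi i\int_r^{i\infty}f(z)P(z)\,dz$, where $r\in\Q$ and $\deg P<h$. Let $\varphi(P,r)$ be the sum of its plus and minus parts, each divided by a cohomological period \cite[\S2.2]{PW}. The values $\varphi(z^j,r)$ form a bounded subset of $K$. Put
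\[
\langle P;a,d\rangle=\varphi(P(dz+a),-a/d).
\]
This depends on $a$ only modulo $d$. By \cite[(4.2)]{MTT}, for $r\geq1$,
\begin{equation}\label{hecke}
\sum_{i=0}^{p-1}\langle P;a+ip^r,p^{r+1}\rangle=a_p\langle P;a,p^r\rangle-\e p^{h-1}\langle P;a,p^{r-1}\rangle .
\end{equation}
For $0\leq j<h$ define
\[
\theta_{n,j}=\sum_{a\in(\Z/p^{n+1})^\times}\psi\omega^{-j}(a)\langle x^j;a,p^{n+1}\rangle(1+T)^{\log_\gamma a}\in\Lambda_n[1/p],\qquad\theta_n=\theta_{n,0}.
\]
The element $\theta_{n,j}^{\psi\omega^{-j}}(f)$ of \cite{GL} is $\pm\binom{k-2}j\theta_{n,j}$.

Let $\alpha,\beta$ be the roots of $X^2-a_pX+\e p^h$. By \cite{AV,Vis,MTT}, the $p$-adic $L$-function $L_p(f,\alpha,\psi)$ is the unique power series of growth $O(\log^{\ord_p\alpha})$ such that, for $n\geq1$ and $0\leq j<h$,
\begin{equation}\label{Lp}
\Tw^jL_p(f,\alpha,\psi)\equiv\alpha^{-n-1}\big(\theta_{n,j}-\beta p^{-1}\Phi_n\theta_{n-1,j}\big)\Mod\omega_n .
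\end{equation}

We shall also need an additive version of $\theta_n$:
\[
\vartheta_n=\sum_{a\in\Z/p^n}c_n(a)(1+T)^a\in\Lambda_n[1/p],\qquad c_n(a)=\sum_{\zeta\in\mu_{p-1}}\psi(\zeta)\langle1;\zeta a,p^n\rangle .
\]

\section{Lifts of Mazur--Tate elements}

\subsection{Construction of lifts}
Fix $u\in\{\gamma,1\}$. Put $\Phi_{n,h}=\prod_{j=0}^{h-1}\Phi_n(u^{-j}(1+T)-1)$, and define $\omega_{n,h}$ in the same way.

\begin{definition}
Let $W=(W_n)_{n\geq0}$ be power series over $K$ converging on the open unit disc. Put $\theta_n(W)=W_n\Mod\omega_n$. We call $W$ \emph{admissible} if, for all $n\geq0$,
\[
W_{n+2}=a_pW_{n+1}-\e p^hW_n,\quad\Phi_{n+1,h}\mid W_n,\quad W_n\in p^{-C}S_{n+2},\quad\mu(\theta_n(W))\geq-C.
\]
\end{definition}

\begin{proposition}\label{lifts}
\begin{enumerate}
\item For $u=\gamma$ there is a nonzero admissible $W$ with $\Tw^jW_n\equiv\theta_{n,j}\Mod\omega_n$ for $n\geq1$ and $0\leq j<h$. It satisfies $L_p(f,\alpha,\psi)=\alpha^{-2}(W_1-\beta W_0)$.
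\item For $u=1$ there is an admissible $W'$ with $\theta_n(W')=\vartheta_n$ for $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\geq1$, let $\mathcal P_r$ be the space of functions on $\Z_p$ that are polynomial of degree $<h$ on each class modulo $p^r$. Define a column of two linear forms on $\mathcal P_r$, and a matrix, by
\[
\Upsilon_r(P\cdot\mathbf 1_{a+p^r\Z_p})=\begin{pmatrix}\langle P;a,p^r\rangle\\ p^{-1}\langle P;a,p^{r-1}\rangle\end{pmatrix},\qquad\mathbf A=\begin{pmatrix}a_p&-\e p^h\\1&0\end{pmatrix}.
\]
By \eqref{hecke}, $\Upsilon_{r+1}$ restricts to $\mathbf A\Upsilon_r$ on $\mathcal P_r$. The values of $\Upsilon_r$ at $P=((x-a)/p^r)^j$ are bounded. So Lagrange interpolation at the points $a+ip^r$, $0\leq i<h$, extends $\Upsilon_r$ to a pair of measures whose norms are bounded independently of $r$.

In case (1), take $r=n+1$ and integrate $\psi(x)(1+T)^{\log_\gamma x}$ over $\Z_p^\times$. In case (2), take $r=n$ and integrate $\sum_\zeta\psi(\zeta)(1+T)^{x/\zeta}$ over $\Z_p$. This gives $\Theta_n\in p^{-C}\Lambda^2$ for $n\geq1$.

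At a zero of $\omega_{n,h}$, the integrand lies in $\mathcal P_r$. In case (2) so do its first $h-1$ derivatives in $T$. Hence
\[
\Theta_{n+1}-\mathbf A\Theta_n\in p^{-C}\omega_{n,h}\Lambda^2 .
\]
The second entry of $\Upsilon_r$ kills $x^j\chi(x)$ for every multiplicative (case (1)) or additive (case (2)) character $\chi$ of conductor exactly $p^r$. So the second entry of $\Theta_n$ is divisible by $\Phi_{n,h}$.

Now consider
\[
\mathbf W_n=\lim_{l\to\infty}\mathbf A^{n-l}\Theta_l=\Theta_n+\sum_{l\geq n}\mathbf A^{n-l-1}(\Theta_{l+1}-\mathbf A\Theta_l).
\]
The matrix $p^h\mathbf A^{-1}$ is integral and nilpotent modulo $\varpi$, and $\omega_{l,h}\in p^{h(l+1-i)}S_i$ for all $i\geq1$. So the series converges on the open disc, and $\mathbf W_n\in p^{-C-2h}S_{n+2}^2$. Moreover $\mathbf W_n\equiv\Theta_n\Mod\omega_{n,h}$ and $\mathbf W_{n+1}=\mathbf A\mathbf W_n$. Thus $\mathbf W_n=(W_n,W_{n-1})^{\mathrm t}$ for an admissible sequence with the stated reductions.

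In case (1), $\alpha^{-n-1}(W_n-\beta W_{n-1})$ is independent of $n$. It therefore has growth $O(\log^{\ord_p\alpha})$ and satisfies \eqref{Lp}, so it equals $L_p(f,\alpha,\psi)$. Finally, $W_n\neq0$ for $n\geq1$. Indeed, by \cite[(8.6)]{MTT}, $\theta_{n,k-2}(\zeta_{p^n}-1)$ is a nonzero multiple of a twisted $L$-value at $k-1$, where the Euler product converges absolutely.
\end{proof}

\subsection{The normalized recurrence}
Define
\[
V_n=\prod_{i\geq0}\frac{\Phi_{n+1+2i,h}}{p^h},\qquad A_n=\frac{p^s}{T^{s\phi_n}}\frac{V_{n-1}}{V_n},\qquad e_n=-\e\frac{\Phi_{n,h}}{T^{h\phi_n}},\qquad Q_n=T^{t\phi_n}e_n .
\]

\begin{lemma}\label{AQ}
Let $n\geq2$.
\begin{enumerate}
\item $V_n\in1+pS_n$ and $A_n\equiv U_n^{h-s}y_n^{-s}(1+y_n)^h\Mod pS_n$.
\item $e_{n-1}$ lies in $-\e+pT^{-\phi_{n-1}}S_{n-1}^\circ$ and is a unit of $S_n^\circ\cap\cB_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $l>n$ and $z=\omega_{l-1}(u^{-j}(1+T)-1)$. Then $z\in p^{l-n}S_n$, so
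\[
p^{-1}\Phi_l(u^{-j}(1+T)-1)=\frac{(1+z)^p-1}{pz}\in1+p^{l-n}S_n .
\]
Also $\Phi_n(u^{-j}(1+T)-1)\equiv\Phi_n\Mod p^n\Lambda$. Hence $V_n\equiv1$ and $V_{n-1}\equiv U_n^h(1+y_n)^h$ modulo $pS_n$.

(2) The first claim holds because each factor of $\Phi_{n-1,h}$ is congruent to $T^{\phi_{n-1}}$ modulo $p$. The inverse is given by a geometric series.
\end{proof}

A \emph{solution} is a sequence $(G_n)_{n\geq0}$ of Laurent series such that $G_n\in p^{-C}S_r$ for all $r\geq1$ with $n\leq r\leq n+2$, and
\begin{equation}\label{rec}
G_n=bA_nG_{n-1}+Q_{n-1}G_{n-2}\quad\text{in }S_n[1/p]\qquad(n\geq2).
\end{equation}

\begin{lemma}\label{G}
If $W$ is admissible, then $G_n=-\e^{-1}T^{-sp^n}W_n/V_n$ is a solution.
\end{lemma}

\begin{proof}
We have $p^hV_n=\Phi_{n+1,h}V_{n+2}$. By Lemma \ref{AQ}, $\Phi_{n+1,h}$ divides $p^h$ in $S_{n+2}$, and $V_{n+2}^{-1}$ is a power series in $S_{n+2}$. Since $\Phi_{n+1,h}\mid W_n$, the quotient $W_n/V_n$ is a power series in $p^{-C}S_{n+2}$. This gives the bounds. To get \eqref{rec}, divide the recurrence for $W_n$ by $T^{sp^n}V_n$ and use $s(p^n-p^{n-2})=(h-t)\phi_{n-1}$.
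\end{proof}

\begin{lemma}\label{wr}
Let $G,G'$ be solutions and put $D_n=G_nG'_{n-1}-G_{n-1}G'_n$. Then $D_1\in T^{-tp^{n-1}}D_nS_n^\circ$ for all $n\geq2$, and $D_1$ has bounded coefficients.
\end{lemma}

\begin{proof}
The series $D_n$ lies in $p^{-C}(S_n\cap S_{n+1})$, and $D_n=-Q_{n-1}D_{n-1}$. So $D_n=\pm Q_1\cdots Q_{n-1}D_1$, where $Q_1\cdots Q_{n-1}$ is $T^{t(p^{n-1}-1)}$ times a unit of $S_n^\circ$.

Suppose that $D_1\in S_n[1/p]$, as is true for $n=2$. Dividing in this ring gives the first claim for $n$. It also shows that $D_1\in S_{n+1}[1/p]$, so the claim holds for all $n$ by induction. Hence $D_1\in p^{-C}S_n$ for all $n$, and letting $n\to\infty$ bounds the coefficients.
\end{proof}

\subsection{Deforming the solution for $a_p=0$}
Let $n\geq2$. Put $d_n=\phi_n$ if $t<p$, and $d_n=2\phi_n-\phi_{n-1}$ if $t=p$. Define
\[
S_n'=\{g\in S_n:[g]_{<d_n}\in S_n^\circ\},\qquad\cN_n=T^{-t\phi_{n-1}}[S_n]_{\geq d_n},\qquad\cM_{n-2}=S_{n-2}^\circ+\cN_n .
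\]
If $t<p$ then $S_n'=S_n$. In all cases $S_n'$ is a $\Lambda$-module containing $pT^{-\phi_{n-1}}S_n$, so it is a $\cB_n$-module. Since $d_n-t\phi_{n-1}\geq\phi_{n-1}$, the elements of $\cN_n$ are power series without constant term.

\begin{lemma}\label{N}
Let $n\geq1$.
\begin{enumerate}
\item $\cN_{n+1}\subseteq pS_n$ if $t\neq p-1$, and $\cN_{n+1}\subseteq y_n\Lambda+pS_n$ if $t=p-1$.
\item $\cN_{n+2}\subseteq p^2S_n$.
\item If $t=p$ then $\cN_{n+1}\subseteq S(p^n)$.
\item If $n\geq2$ then $A_n\cM_{n-1}\subseteq S_n'$.
\end{enumerate}
In particular $\cM_n\subseteq S_n\cap S_{n+1}\cap p^{-1}S_{n+2}$.
\end{lemma}

\begin{proof}
A monomial in $\cN_{n+1}$ has the form $gT^{(pz-t)\phi_n}$ with $\ord_pg\geq-\lfloor z\rfloor$. Here $z$ is rational, $z\geq1$, and $z\geq2-1/p$ if $t=p$.

The number $pz-t-\lfloor z\rfloor$ is at least $p-1-t$ if $t<p$. It is at least $p-2$ if $t=p$ or $z\geq2$. So it is at least $1$ unless $t=p-1$ and $z<2$, in which case the monomial lies in $y_n\Lambda$. This proves (1).

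In particular $pz-t\geq\lfloor z\rfloor$. Hence $p(pz-t)-\lfloor z\rfloor\geq p-1\geq2$, which is (2). Part (3) is the inequality $(p-1)(z-1)\geq\lfloor z\rfloor$ for $z\geq2-1/p$.

Part (4) follows from (1) if $t<p$. Let $t=p$. Then $\cM_{n-1}\subseteq\cB_n$, so it suffices to show that $A_n\in S_n'$. The module $S_n'$ contains $pS_n$ and $y_n^l$ for every $l\neq1$. The coefficient of $y_n$ in $y_n^{-s}(1+y_n)^h$ is
\begin{equation}\label{binom}
\binom h{s+1}=\frac{h-s}{s+1}\binom hs=p\binom hs .
\end{equation}
Now apply Lemma \ref{AQ}(1).
\end{proof}

\begin{proposition}\label{solve}
Let $r_n\in S_n'$ for $n\geq2$. There are $Y_n\in\cM_n$, with $Y_0\in\cN_2$ and $Y_1\in\cN_3$, such that
\[
Y_n=r_n+Q_{n-1}Y_{n-2}\qquad(n\geq2).
\]
They have the following further property. If $t\geq1$, $\ell\geq0$ and $r_n\in T^\ell S_n'$ for $n\gg0$, then $Y_n\in T^\ell\cM_n$ for $n\gg0$.
\end{proposition}

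\begin{proof}
Consider the equations
\[
x_n=T^{-t\phi_{n-1}}[g_n]_{\geq d_n},\qquad g_n=(r_n+x_{n+2})/e_{n-1}\qquad(n\geq2).
\]
By Lemma \ref{N}(2), they describe a fixed point of a $p$-adic contraction of the complete module $\prod_n\cN_n$. So they have a unique solution.

We have $g_n\in S_n'$, so $B_n=e_{n-1}[g_n]_{<d_n}$ lies in $S_n^\circ$. Also $r_n+x_{n+2}=B_n+Q_{n-1}x_n$. Put $Z_0=Z_1=0$ and $Z_n=B_n+Q_{n-1}Z_{n-2}\in S_n^\circ$. Then $Y_n=Z_n-x_{n+2}$ satisfies the required equations.

For the last claim take $n$ large, so that $\ell\leq\phi_{n-1}$. Since $x_{n+2}\in p^2S_n\subseteq T^\ell S_n'$, we can write $g_n=T^\ell g$ with $g\in S_n'$. Then $B_n\in T^\ell S_n^\circ$, and $Z_n\in T^\ell S_n^\circ$ because $t\geq1$. Moreover
\[
T^{-\ell}x_n=T^{-t\phi_{n-1}}[g]_{\geq d_n-\ell}\in\Lambda+\cN_n ,
\]
since $g$ has integral coefficients in degrees $<d_n$ and $d_n-\ell-t\phi_{n-1}\geq0$.
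\end{proof}

Put $Y_0^{(0)}=Y_1^{(0)}=1$ and $Y_n^{(0)}=Q_{n-1}Y_{n-2}^{(0)}$. Thus
\begin{equation}\label{Y0}
Y_n^{(0)}=T^{tq_n}e_{n-1}e_{n-3}\cdots ,
\end{equation}
where the product runs over positive indices. Using Lemma \ref{N}(4) and the construction in Proposition \ref{solve}, define $Y_n^{(i)}\in\cM_n$ for $i\geq1$ recursively by
\begin{equation}\label{Yi}
Y_n^{(i)}=A_nY_{n-1}^{(i-1)}+Q_{n-1}Y_{n-2}^{(i)} .
\end{equation}
Induction on $i$ shows that
\begin{equation}\label{div}
\text{if $t\geq1$ and $i,\ell$ are fixed, then }Y_n^{(i)}\in T^\ell\cM_n\text{ for }n\gg0 .
\end{equation}
For $n$ of sign $*$, put
\[
Y_n^*=\sum_{i\text{ even}}b^iY_n^{(i)},\qquad Y_n^{-*}=\sum_{i\text{ odd}}b^iY_n^{(i)} .
\]
These sums converge in $\cM_n$ because $\delta>0$. By \eqref{Yi}, $Y^+$ and $Y^-$ are solutions.

\subsection{Signed $p$-adic $L$-functions}\label{s:signed}

\begin{theorem}\label{coord}
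Let $W$ be admissible and let $G$ be as in Lemma \ref{G}. There are unique $L^+\in\Lambda_K$ and $L^-\in T^{-s(p-1)}\Lambda_K$ such that
\begin{equation}\label{dec}
G_n=T^{-\nu^+}L^+Y_n^++T^{-\nu^-}L^-Y_n^-\qquad(n\geq0).
\end{equation}
\end{theorem}

\begin{proof}
The determinant $D=Y_1^+Y_0^--Y_0^+Y_1^-$ is a power series with constant term $1$. We claim that its coefficients are integral, so that $D\in\Lambda^\times$.

If $t=0$, then $D\in S_n$ for all $n\geq2$ by Lemma \ref{wr}, and the claim follows. Let $t\geq1$. Put $\rho=\phi_n$ if $t<p$ and $\rho=p^n$ if $t=p$, so that $tp^{n-1}\leq\rho$. By Lemma \ref{N}, $S(\rho)$ contains $\cM_n$ and $\cM_{n-1}$. Fix $\ell$. All but finitely many $b^i$ are divisible by $p$, so \eqref{div} gives $Y_n^\pm\in T^\ell S(\rho)$ for $n\gg0$. By Lemma \ref{wr}, $D\in T^{\ell-\rho}S(\rho)$. So the coefficients of degree $<\ell$ are integral, and the claim follows.

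By Cramer's rule, \eqref{dec} for $n=0,1$ is equivalent to
\[
L^+=T^{\nu^+}(G_1Y_0^--G_0Y_1^-)/D,\qquad L^-=T^{\nu^-}(G_0Y_1^+-G_1Y_0^+)/D .
\]
The expressions in parentheses have poles of order at most $sp$. By Lemma \ref{wr} they have bounded coefficients. Finally, \eqref{rec} extends \eqref{dec} to all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{coord} to the sequence $W$ of Proposition \ref{lifts}(1). The series $H_n^\pm=-\e T^{sp^n-\nu^\pm}V_nY_n^\pm$ satisfy $W_n=H_n^+L^++H_n^-L^-$. They obey the same constant-coefficient recurrence as $W$. So $H_0^\pm$ and $H_1^\pm$ are $K$-linear combinations of $H_n^\pm$ and $H_{n-1}^\pm$, and hence lie in $S_n[1/p]$ for every $n$. They have only finitely many terms of negative degree. Take
\[
\log_\alpha^\pm=\alpha^{-2}(H_1^\pm-\beta H_0^\pm).
\]
If $a_p=0$, then $\log_\alpha^+=p^{-h}V_1$ and $\log_\alpha^-=\alpha p^{-h}V_0$. These are the coefficients $\log_k^+$ and $\alpha\log_k^-$ of \cite[Theorem 5.1]{Pol}.
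\end{proof}

\section{Finite-layer Iwasawa invariants}

\subsection{Values at primitive characters}

\begin{proposition}\label{value}
Let $t\geq1$.
\begin{enumerate}
\item If $p\nmid\kappa$, then $Y_n^{(1)}\doteq T^{tq_{n-1}}$ for $n\geq3$.
\item If $p\mid\kappa$, and $i\geq1$ and $\ell\geq0$ are fixed, then $Y_n^{(i)}\in T^{t\phi_{n-1}+\ell}R_n$ for $n\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $I=T^{t\phi_{n-1}}S_n$. This ideal contains $p$, and it contains $pT^{-\phi_{n-1}}$ if $t<p$. Write $y=y_n$ and $[g]=[g]_{<\phi_n}$. Then $[g]\equiv g\Mod I$ for all $g\in S_n^\circ+I$.

Suppose that $Y=A_nY'+Q_{n-1}Y''$ with $Y\in\cM_n$, $Y'\in\cM_{n-1}$ and $Y''\in\cM_{n-2}$. We claim that
\begin{equation}\label{trunc}
Y\equiv[A_nY']\Mod I .
\end{equation}
We have $Y\equiv[Y]$ by Lemma \ref{N}(2), and $Q_{n-1}S_{n-2}^\circ\subseteq I$. It remains to show that $[e_{n-1}X]\in I$ for $X\in[S_n]_{\geq d_n}$. Decompose $e_{n-1}$ as in \eqref{Bn}. Only the middle summand needs comment. If $t<p$, it lies in $I$. If $t=p$, its product with $X$ has only terms of degree $\geq d_n-\phi_{n-1}\geq\phi_n$. This proves \eqref{trunc}.

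Let $g\in\Lambda$. Then $[gy^j]=0$ for $j\geq1$, and $[gy^j]\equiv gy^j\Mod I$ for $j\leq0$. Recall that $y=-1$ in $R_n$. So for $|l|\leq1$, Lemma \ref{AQ}(1) gives
\begin{equation}\label{alt}
[A_ngy^l]\equiv U_n^{h-s}g\sum_{j=0}^{s-l}(-1)^{s-l-j}\binom hj=U_n^{h-s}g\binom{h-1}{s-l}\Mod IR_n .
\end{equation}

(1) By \eqref{Y0} and Lemma \ref{AQ}(2), $Y_{n-1}^{(0)}$ is congruent to a unit of $\Oo$ times $T^{tq_{n-1}}$ modulo $T^{tq_{n-1}+1}S_n$. This last ideal contains $I$. Now apply \eqref{trunc} and \eqref{alt} with $l=0$.

(2) By \eqref{div}, we may apply \eqref{trunc} to equation \eqref{Yi} divided by $T^\ell$. By \eqref{Bn} and Lemma \ref{N}(1),
\[
Y'\equiv g_{-1}y^{-1}+g_0+g_1y\Mod I\qquad(g_l\in\Lambda),
\]
where $g_{-1}=0$ unless $t=p$, and $g_1=0$ unless $t=p-1$. So it suffices that the binomial coefficients occurring in \eqref{alt} be divisible by $p$. For $l=0$ this is the hypothesis. If $t=p-1$, then $\binom{h-1}{s-1}=\kappa s/(sp+p-1)$. If $t=p$, then $\binom{h-1}{s+1}=p\binom hs-\kappa$ by \eqref{binom}.
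\end{proof}

\subsection{From $R_n$ to $\Lambda_n$}
Let $W$ be admissible and let $\xi_n\in R_n[1/p]$ be the image of $W_n/\omega_{n-1}$. For $\xi\in R_n[1/p]$, the product $\omega_{n-1}\xi$ is a well-defined element of $\Lambda_n[1/p]$. Its invariants are $(\mu(\xi),\lambda(\xi)+p^{n-1})$.

Let $x^*$ and $z^*$ be the lower limits of $\mu(\xi_n)$ and $\mu(\theta_n(W))$ over $n$ of sign $*$. Put
\[
v=\ord_p(a_p)-1=\delta+s-1\geq\delta .
\]

\begin{lemma}\label{pass}
We have $z^*\geq\min(x^*,v+x^{-*})$. If $x^*<v+x^{-*}$, then $\mu(\theta_n(W)-\omega_{n-1}\xi_n)>x^*$ for all $n\gg0$ of sign $*$.
\end{lemma}

\begin{proof}
Since $\Phi_{n-1}\mid W_{n-2}$, we have $W_{n-2}\equiv p^{-1}\Phi_{n-1}\theta_{n-2}(W)\Mod\omega_{n-1}$. Checking modulo $\Phi_n$ and modulo $\omega_{n-1}$ therefore gives
\[
\theta_n(W)-\omega_{n-1}\xi_n=p^{-1}\Phi_n\big(a_p\theta_{n-1}(W)-\e p^{h-1}\Phi_{n-1}\theta_{n-2}(W)\big).
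\]
As $h\geq4$, the $\mu$-invariant of the right side has lower limit at least $\min(v+z^{-*},2+z^*)$. Since $z^\pm>-\infty$, we get $z^*\geq\min(x^*,v+z^{-*})$. Substituting the same inequality for $z^{-*}$ proves the first claim. If $x^*<v+x^{-*}$, the first claim for both signs shows that $\min(v+z^{-*},2+z^*)>x^*$.
\end{proof}

\section{Iwasawa invariants of Mazur--Tate elements}

\subsection{Large layers}
Let $W$ be a nonzero admissible sequence and let $L^\pm$ be as in Theorem \ref{coord}. Define $\mu^\pm,\lambda^\pm,\iota^\pm,m^\pm$ and $m$ from $L^\pm$ as in the introduction. Put $\sigma=1$ if $k$ is special and $\sigma=0$ otherwise.

We have $sp-1=(s+s_0)(p-1)+c$ and $\frac{p(k-2)-1}{p+1}=sp-1+\frac{tp}{p+1}$. Hence $\iota=s+s_0+1$ if $c+t\geq p$, and $\iota=s+s_0$ otherwise. Put
\[
\tau=c+\frac{tp}{p+1}-(\iota-s-s_0)(p-1),\qquad\tau'=c+\frac t{p+1},\qquad E_n=hq_n-\iota\phi_n .
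\]
Then $0\leq\tau<p-1$ and $E_n=(1+\tau)p^{n-1}+O(1)$. We have $\tau=0$ exactly when $c=t=0$, that is, when $k\equiv p+2\Mod(p^2-1)$. If $t\geq1$, then $0<\tau'<p-1$; moreover $\tau'>\tau$ if $c+t\geq p$, and $\tau'<\tau$ otherwise.

Let $n$ have sign $*$. Write $\bullet=*$ for even $i$ and $\bullet=-*$ for odd $i$. By \eqref{dec} and \eqref{doteq}, $\xi_n=\sum_{i\geq0}\xi_n^{(i)}$, where
\begin{equation}\label{xi}
\xi_n^{(i)}=-\e b^i\,\frac{V_nT^{sp^n-\nu^\bullet}}{\omega_{n-1}}\,Y_n^{(i)}L^\bullet\doteq b^ip^{s+s_0}T^{cp^{n-1}-\nu^\bullet}Y_n^{(i)}L^\bullet .
\end{equation}
In particular $\mu(\xi_n^{(i)})\geq i\delta-C$, with $C$ independent of $i$ and $n$. So only finitely many $i$ matter to any given precision.

\begin{lemma}\label{terms}
Fix $i\geq1$. The following hold for $n\gg0$ of sign $*$.
\begin{enumerate}
\item $\omega_{n-1}\xi_n^{(0)}$ has the invariants given in \eqref{formula}.
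\item $\mu(\xi_n^{(i)})\geq i\delta+m^\bullet-\sigma$.
\item If $a_p\neq0$, $t\geq1$ and $p\nmid\kappa$, then $\omega_{n-1}\xi_n^{(1)}$ has the invariants given in Theorem \ref{C}. If moreover $L^{-*}\neq0$, these are $\delta+m^{-*}-\sigma$ and $(1+\tau')p^{n-1}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $sp^n-\nu^*+tq_n=hq_n$, we have $\xi_n^{(0)}\doteq p^\iota T^{E_n-p^{n-1}}L^*$. If $\tau>0$, the right side lies in $\Lambda_K$ and, unless it is zero, has $\lambda$-invariant $<\phi_n$ for $n\gg0$. The claim follows.

If $\tau=0$, then $E_n=p^{n-1}-\nu^*$. We split
\[
T^{-\nu^*}L^*=T^{-\nu^*}M^*+T^{-\nu^*}(L^*-M^*).
\]
By \eqref{doteq}, the first term has invariants $(\mu(M^*)-1,\phi_n-\nu^*+\lambda(M^*))$ in $R_n[1/p]$. The second is a fixed power series with $\mu$-invariant at least $\mu(L^*)$. If $\mu(M^*)<\mu(L^*)+1$, the first term has the smaller invariants. Otherwise the second does, and they are $(\mu(L^*),\lambda(L^*)-\nu^*)$. This proves (1).

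(2) If $\tau=0$, we have just seen that $p^\iota T^{-\nu^\bullet}L^\bullet\in p^{m^\bullet}R_n$, which suffices.

Let $\tau>0$. Then $T^{-\nu^\bullet}L^\bullet\in p^{\mu^\bullet}T^{-sp}\Lambda$. For $n\gg0$, the element $T^{cp^{n-1}-sp}Y_n^{(i)}$ lies in $R_n$. This is clear if $c\geq1$, and it follows from \eqref{div} if $t\geq1$. So $\mu(\xi_n^{(i)})\geq i\delta+\mu^\bullet+s+s_0$. This is the claim unless $c+t\geq p$ and $p\mid\kappa$. In that case $cp^{n-1}+t\phi_{n-1}\geq\phi_n$, so Proposition \ref{value}(2) puts $T^{cp^{n-1}-sp}Y_n^{(i)}$ in $pR_n$, as required.

(3) Proposition \ref{value}(1) gives
\[
\xi_n^{(1)}\doteq a_pp^{s_0}T^{hq_{n-1}-s_0\phi_n-p^{n-1}}L^{-*}.
\]
The exponent of $T$ is $\tau'p^{n-1}+O(1)$, and $\iota=s+s_0+\sigma$. Conclude as in (1).
\end{proof}

\begin{theorem}\label{main}
Theorems \ref{B} and \ref{C} hold for the elements $\theta_n(W)$ of any nonzero admissible $W$. If $\delta>\sigma$, then for all $n\gg0$,
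\begin{equation}\label{cong}
\theta_n(W)\equiv\omega_{n-1}\xi_n^{(0)}\Mod\varpi p^m\Lambda_n .
\end{equation}
\end{theorem}

\begin{proof}
We use Lemma \ref{terms} throughout, with $n\gg0$.

Assume \eqref{H}. If $k$ is not special, then $\mu(\xi_n^{(i)})\geq\delta+m>m^*$ for $i\geq1$. If $k$ is special, then $\mu(\xi_n^{(i)})\geq2\delta+m-1>m^*$ for $i\geq2$. In that case $\xi_n^{(1)}$ has $\mu$-invariant at least $m^*$, and its $\lambda$-invariant exceeds that of $\xi_n^{(0)}$ because $\tau'>\tau$. Either way, $\xi_n$ has the invariants of $\xi_n^{(0)}$ when $n$ has sign $*$. Also $x^{-*}\geq m$, so $x^*=m^*<v+x^{-*}$. Lemma \ref{pass} now gives Theorem \ref{B}.

Next assume the hypotheses of Theorem \ref{C}. If $k$ is special, then $\delta+m-1<m^*$. If not, then $\delta+m\leq m^*$ and $\tau'<\tau$. So $\xi_n^{(1)}$ has smaller invariants than $\xi_n^{(0)}$. The terms with $i\geq2$ have $\mu$-invariant at least $2\delta+m-\sigma$. Hence $\xi_n$ has the invariants of $\xi_n^{(1)}$, and $x^*=\delta+m-\sigma$. We have $x^{-*}\geq m-\sigma$, and $v>\delta$ because $s\geq2$. Lemma \ref{pass} applies and gives the formulas of Theorem \ref{C}. Its last sentence is the inequality $\tau'\neq\tau$.

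Finally let $\delta>\sigma$. Then $\mu(\xi_n-\xi_n^{(0)})>m$ for both signs. If $m^*=m$, then \eqref{cong} follows from the second part of Lemma \ref{pass}. If $m^*>m$, then both sides of \eqref{cong} lie in $\varpi p^m\Lambda_n$, by the first part.
\end{proof}

\begin{remark}
Theorems \ref{B} and \ref{C} hold unchanged for every $\theta_{n,j}$. Indeed, the first entry of $\Theta_n$ lies in $p^{-C}\Lambda$, and $\Tw\omega_n\equiv\omega_n\Mod p^{n+1}$. So the representatives of least degree satisfy $\theta_{n,j}\equiv\Tw^j\theta_n\Mod p^{n-C}$, and $\Tw$ preserves invariants.
\end{remark}

\subsection{Every layer}\label{s:every}
Assume that $\delta>\sigma$. From now on $L^\pm$, $m^\pm$ and $m$ refer to the sequence $W$ of Proposition \ref{lifts}(1). Observe that
\begin{equation}\label{coef}
c_{n+1}(pa)=c_n(a),\qquad\theta_n=\sum_{a\equiv1\Mod p}c_{n+1}(a)(1+T)^{\log_\gamma a}.
\end{equation}
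In particular the sequence $W'$ of Proposition \ref{lifts}(2) is nonzero. Let $L'^\pm$ and $m'$ be attached to it. By \eqref{cong} and \eqref{coef}, all the $c_n(a)$ lie in $p^{m'}\Oo$, and $m'\leq m$. Let $\bar\vartheta_n$ and $\bar\theta_n$ be the images of $p^{-m'}\vartheta_n$ and $p^{-m'}\theta_n$ in $\F[T]/(T^{p^n})$. We write $\ord_T$ for the $T$-adic order, giving the zero of this ring order $p^n$.

Define operators $\Psi_a$ on $\F((T))$ by
\[
g=\sum_{a=0}^{p-1}(1+T)^a(\Psi_ag)(T^p).
\]
They satisfy
\begin{equation}\label{Psi}
\Psi_a\big(g_1(T^p)g\big)=g_1\Psi_ag,\qquad\ord_T\Psi_ag\geq\lfloor(\ord_Tg)/p\rfloor .
\end{equation}

\begin{lemma}\label{add}
\begin{enumerate}
\item $\Psi_0\bar\vartheta_{n+1}=\bar\vartheta_n$ and $\ord_T\Psi_1\bar\vartheta_{n+1}=\ord_T\bar\theta_n$.
\item $\ord_T\big(\bar\vartheta_{n+1}-\bar\vartheta_n(T^p)\big)\geq p\ord_T\bar\theta_n$.
\item If $\bar\vartheta_n\neq0$, then $\psi=\omega^{\ord_T\bar\vartheta_n}$.
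\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first equality follows from \eqref{coef}. For the second (compare \cite[Proposition 7.2]{LZ}), let $X$ be the set of $a\in\Z/p^{n+1}$ with $a\equiv1\Mod p$. The maps $a\mapsto a+p$ and $a\mapsto\gamma a$ are $p^n$-cycles on $X$. Each acts on $\F^X$ as a single Jordan block, so it stabilizes a unique complete flag. The two orders in question give the position of $p^{-m'}c_{n+1}|_X$ in these two flags. The two cycles generate a $p$-group, which stabilizes some complete flag. So the two flags coincide.

For $\zeta\in\mu_{p-1}$, the substitution $1+T\mapsto(1+T)^\zeta$ multiplies $\vartheta_n$ by $\psi(\zeta)$. Comparing leading terms gives (3). These substitutions preserve $\ord_T$. Up to scalars, they carry $(1+T)(\Psi_1\bar\vartheta_{n+1})(T^p)$ to the parts of $\bar\vartheta_{n+1}$ supported on the other nonzero classes modulo $p$. Together with (1), this gives (2).
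\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Here $\tau>0$, so $\tau\geq\frac1{p+1}$. We first make \eqref{cong} explicit for $W'$. Since $u=1$, we have $V_n=1$ in $R_n$. By \eqref{Y0} and \eqref{xi},
\[
\xi_n^{(0)}=(-\e)^{1+\lfloor n/2\rfloor}\,\omega_{n-1}^{-1}(\Phi_{n-1}\Phi_{n-3}\cdots)^hL'^* .
\]
In $R_n$, the element $1+\omega_{n-2}$ is a primitive $p^2$th root of unity. So
\[
p^{-\iota}\omega_{n-1}^{-1}\Phi_{n-1}^h=\omega_{n-2}^{\,j}\,U(\omega_{n-2})
\]
for some $j\in\Z$ and $U\in\Z_p[[T]]^\times$ that are independent of $n$. For $l\leq n-2$ we have $\Phi_l/T^{\phi_l}\in1+T^{\phi_n-\phi_{n-2}}R_n$. The same therefore holds for $\omega_{n-2}/T^{p^{n-2}}$. Thus
\[
\xi_n^{(0)}\in(-\e)^{1+\lfloor n/2\rfloor}p^\iota\,U(\omega_{n-2})\,T^{E_n-p^{n-1}}L'^*\cdot\big(1+T^{\phi_n-\phi_{n-2}}R_n\big).
\]
Since $\tau>\frac{p-1}{p^2}$, the number $E_n-p^{n-1}-\phi_{n-2}$ tends to infinity. So for $n\gg0$ the last factor has no effect modulo $\varpi p^{m'}$.

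Let $g^\pm\in\F((T))$ be the reductions of $p^{\iota-m'}L'^\pm$; they are not both zero. For $n\geq1$ of sign $*$, put $z_n=(-\e)^{1+\lfloor n/2\rfloor}T^{E_n}g^*$. Then \eqref{cong} reads
\begin{equation}\label{zn}
\bar\vartheta_n\equiv U(T^{p^{n-2}})\,z_n\Mod T^{p^n}\F[[T]]
\end{equation}
for $n\gg0$.

For $n\geq1$, the integer $E_{n+1}-pE_n$ depends only on the sign of $n$. By \eqref{Psi}, so does $(-\e)^{-\lfloor n/2\rfloor}T^{-E_n}\Psi_az_{n+1}$, for each $a$. Lemma \ref{add}(1) and \eqref{zn} give $\Psi_0z_{n+1}\equiv z_n\Mod T^{p^n}$ for $n\gg0$. Since $p^n-E_n\to\infty$, it follows that
\begin{equation}\label{exact}
\Psi_0z_{n+1}=z_n\qquad\text{for all }n\geq1 .
\end{equation}
Applying $\Psi_0$ repeatedly, we see that \eqref{zn} holds for all $n\geq2$. Now apply $\Psi_1$ and Lemma \ref{add}(1). We obtain $w^\pm\in\Z\cup\{\infty\}$ such that, for all $n\geq2$ of sign $*$,
\begin{equation}\label{w}
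\ord_T\Psi_1z_{n+1}=E_n+w^*,\qquad\ord_T\bar\theta_n=\min(p^n,E_n+w^*).
\end{equation}

Suppose that $w^+=w^-=\infty$. Then $\bar\vartheta_{n+1}=\bar\vartheta_n(T^p)$ by Lemma \ref{add}(2). So $p^{1-n}\ord_T\bar\vartheta_n$ is constant, and by \eqref{zn} it equals $1+\tau$. This forces $t=0$ and $\ord_T\bar\vartheta_n=(1+c)p^{n-1}\equiv s\Mod(p-1)$. By Lemma \ref{add}(3) we get $\psi=\omega^s$, which is excluded.

So some $w^*$ is finite, and therefore $m'=m$. Compare \eqref{w} with \eqref{cong} for $W$ and $n\gg0$. This gives $w^*=\lambda^*$ if $m^*=m$, and $w^*=\infty$ otherwise. Now \eqref{w} is the assertion of the theorem.
\end{proof}

\section{Corollaries and an example}\label{s:cor}

\subsection{The size of the signed $\lambda$-invariants}
The tables in \cite{GL} indicate that $\lambda^+$ and $\lambda^-$ grow with the weight at different rates. The following bounds reflect this.

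\begin{corollary}
Assume the hypotheses of Theorem \ref{D}. If $m^-=m$ then $\lambda^-\geq\frac{k-1}{p+1}-1$. If $m^+=m$ then $\lambda^+\geq\frac{p(k-1)}{p+1}-1$.
\end{corollary}

\begin{proof}
By \eqref{exact}, no $z_n$ vanishes. The number $o_n=1+\ord_Tz_n-(1+\tau)p^{n-1}$ depends only on the sign of $n$. By \eqref{Psi} and \eqref{exact} we have $o_n\geq o_{n+1}/p$, so $o_n\geq0$. Then \eqref{Psi} and \eqref{w} give
\[
1+E_n+\lambda^*-(1+\tau)p^{n-1}\geq o_{n+1}/p\geq0 .
\]
Finally, $(1+\tau)p^{n-1}-E_n$ equals $\frac h{p+1}$ for even $n$ and $\frac{ph}{p+1}$ for odd $n$.
\end{proof}

For $a_p=0$ and $\psi=1$, the last assertion below was conjectured in \cite[\S6.3.1]{GL}, without the hypothesis on $\mu$-invariants.

\begin{corollary}\label{conj}
Suppose that $k\equiv p+2\Mod(p^2-1)$, $\psi\neq\omega$ and $\mu(L^+)=\mu(L^-)$. Then $m^+=m^-$ and $\iota^+=\iota^-$. If $\iota^\pm=\iota-1$, then $\lambda(\theta_n)=p^n-1$ for all $n\geq1$. Moreover, $\lambda(L^+)<\nu^+$ if and only if $\lambda(L^-)<\nu^-$.
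\end{corollary}

\begin{proof}
The weight is not special. For any nonzero admissible sequence we have $m^*\leq\mu(L^*)+\iota$, with equality exactly when $\iota^*=\iota$. So by \eqref{cong} there are two cases.
\begin{enumerate}
\item[(I)] $m<\min\mu(L^\pm)+\iota$. Then $p^{-m}\theta_n(W)\in(\varpi,T^{p^n-C})$ for all $n\gg0$.
\item[(II)] $m=\min\mu(L^\pm)+\iota$. Then for one sign, $\theta_n(W)$ has invariants $m$ and $p^{n-1}+O(1)$ when $n\gg0$.
\end{enumerate}
If $W$ is in case (II), then $m^\pm=m$ and $\iota^\pm=\iota$.

Suppose that $W$ is in case (I). Since $m'\leq m$, Lemma \ref{add}(2) gives $\bar\vartheta_{n+1}\equiv\bar\vartheta_n(T^p)\Mod T^{p^{n+1}-C}$ for $n\gg0$. If $W'$ were in case (II), then $p^{1-n}\ord_T\bar\vartheta_n$ would be eventually constant, and hence equal to $1$. Lemma \ref{add}(3) would then give $\psi=\omega$.

So $W'$ is in case (I). Applying $\Psi_0$ repeatedly and using \eqref{Psi}, we find that $\ord_T\bar\vartheta_n\geq p^n-1$ for all $n\geq1$. Since $T^{p^n-1}=\sum_a(1+T)^a$ in $\F[T]/(T^{p^n})$, all the $p^{-m'}c_n(a)$ have the same nonzero reduction. By \eqref{coef}, $\theta_n$ has invariants $(m',p^n-1)$ for every $n$. By \eqref{cong} we get $m^+=m^-=m$, and then $\iota^\pm=\iota-1$.

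The last assertion follows, because $\lambda(L^*)<\nu^*$ if and only if $m^*=\mu(L^*)+\iota-1$.
\end{proof}

\subsection{Valuations of $L$-values}

\begin{corollary}
Suppose that $K/\Q_p$ is unramified and that \eqref{H} holds. Let $\chi$ be a character of conductor $p^{n+1}$ with tame part $\psi$ and Gauss sum $\mathfrak g(\chi)$. Let $\Omega$ be the cohomological period of the corresponding parity. For $n\gg0$ of sign $*$,
\[
\ord_p\frac{\mathfrak g(\chi)L(f,\chi^{-1},1)}{\Omega}=\mu^*+\frac{(k-1)q_n+\lambda^*}{\phi_n}.
\]
\end{corollary}

\begin{proof}
By \cite[(8.6)]{MTT}, the left side is the valuation of $\theta_n=\omega_{n-1}\xi_n$ in $R_n[1/p]$. Here $R_n$ is a discrete valuation ring with uniformizer $T$. So this valuation is $\mu(\xi_n)+(\lambda(\xi_n)+p^{n-1})/\phi_n$, and the invariants of $\xi_n$ were found in the proof of Theorem \ref{main}.
\end{proof}

\subsection{A form of slope exactly $s$}

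\begin{example}\label{delta}
Let $p=5$ and $\psi=1$, and let $f$ be the newform of level one and weight $12$; compare \cite{DL}. Then $a_5=4830$, so $\ord_5(a_5)=1=s$. The even period polynomial of $f$ is a multiple of
\[
P(X,Y)=\tfrac{36}{691}(X^{10}-Y^{10})-X^2Y^2(X^2-Y^2)^3 .
\]
On $\F_5^2$ it vanishes when $XY\neq0$, while $P(X,0)=X^2$ and $P(0,Y)=-Y^2$.

Let $5\nmid a$. By Manin's continued fraction formula \cite{Man}, the even part of $\varphi(1,a/5^{n+1})$ is a fixed nonzero multiple of $\sum_iP(b_i,b_{i-1})$. Here $b_{-1}=0$ and $b_0=1,b_1,\dots$ are the denominators of the convergents. Modulo $5$ this sum telescopes to $1-a^2$. Summing over $\mu_4$, we find that $\theta_n$ is proportional to an element congruent to $\sum_{i<5^n}(1+T)^i$. Hence $\lambda(\theta_n)=5^n-1$, whereas \eqref{formula} would give $\frac76\cdot5^{n-1}+O(1)$.
\end{example}

\end{document}
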